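\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\Co}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}

\title{On Polynomial Equations in Moments\\ for Center Sets of ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poincar\'e Center-Focus problem is a special case of the center problem for the equation $v'=\sum a_i(x)v^{i+1}$. For families of such equations with polynomial or trigonometric coefficients, A.~Brudnyi showed that on each compact set of parameters the centers are the zeros of continuous functions of finitely many moments of the $a_i$. We prove that these functions can be taken to be polynomials, and that the $a_i$ may be exponential polynomials. When the dependence on the parameters is polynomial, one finite system of equations serves on the whole parameter space. This proves a conjecture of Y.~Yomdin on Abel equations and gives the same result for planar polynomial vector fields of every degree.
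\end{abstract}

\sect{Introduction.}
Let $X$ be the space of sequences $a=(a_1,a_2,\dots)$ of complex functions from $L^\infty[0,T]$ with $\sup_i\|a_i\|_\infty^{1/i}<\infty$. For $a\in X$, the solutions of
\begin{equation}\label{e1}
\frac{dv}{dx}=\sum_{i=1}^\infty a_i(x)\,v^{i+1}
\end{equation}
with small $v(0)$ exist on all of $[0,T]$. One calls $a$ a {\em center} if $v(T)=v(0)$ whenever $v(0)$ is small enough. We write $\mathcal C\subset X$ for the set of centers.

There are two classical instances. The first is the {\em Abel equation} $v'=a_1v^2+a_2v^3$ with polynomials $a_1,a_2$. The second comes from the planar system
\begin{equation}\label{e2}
\dot x=-y+F(x,y),\qquad \dot y=x+G(x,y),
\end{equation}
where the polynomials $F,G$ vanish to second order at the origin. In polar coordinates its trajectories near the origin satisfy (\ref{e1}) with $T=2\pi$. The $a_i$ are then trigonometric polynomials in the angle and polynomials in the coefficients of $F$ and $G$. The Center-Focus problem is to decide when this sequence belongs to $\mathcal C$.

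Both instances are families
\begin{equation}\label{e3}
\frac{dv}{dx}=\sum_{i=1}^\infty a_i(w,x)\,v^{i+1},\qquad w\in U .
\end{equation}
Here $U$ is a connected complex manifold, the maps $w\mapsto a_i(w,\cdot)\in L^\infty[0,T]$ are holomorphic, and $A(w):=(a_1(w,\cdot),a_2(w,\cdot),\dots)\in X$. The usual equations of the center set $\mathcal C_A:=A^{-1}(\mathcal C)$ involve multiple integrals of all orders. Our aim is to describe $\mathcal C_A$ by polynomial equations in much simpler quantities, the moments.

\sect{Formulation of Main Results.}
{\bf 2.1. Equations of the Center Set.} The {\em iterated integrals} of $a\in X$ are
$$
I_{i_1,\dots,i_k}(a):=\int_{0\le s_1\le\dots\le s_k\le T}a_{i_1}(s_1)\cdots a_{i_k}(s_k)\,ds_1\cdots ds_k,\qquad k\ge1 .
$$
The first return map $v(0)\mapsto v(T)$ of (\ref{e1}) has the form $r\mapsto r+\sum_{n\ge1}c_n(a)r^{n+1}$, where $c_n$ is a linear combination of the $I_{i_1,\dots,i_k}$ with $i_1+\dots+i_k=n$, see [Br1]. Thus $c_n$ depends only on $a_1,\dots,a_n$, and $\mathcal C=\{c_1=c_2=\dots=0\}$. A sequence at which all iterated integrals vanish is a {\em universal center}. By $\mathcal U_A\subset\mathcal C_A$ we denote the set of $w$ for which $A(w)$ is a universal center.

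\medskip\noindent
{\bf 2.2. Moments.} Put $\widetilde a_i(x):=\int_0^xa_i(s)\,ds$. The {\em moments} of $a_1,\dots,a_n$ are the integrals
$$
\int_0^T\widetilde a_1(x)^{\nu_1}\cdots\widetilde a_n(x)^{\nu_n}\,a_j(x)\,dx,\qquad \nu_i\in\Z_{\ge0},\quad 1\le j\le n .
$$
They are linear combinations of iterated integrals. A {\em moment polynomial} is a complex polynomial in finitely many moments, regarded as a function of $a$. The closest earlier result is the following.

\medskip\noindent
{\bf Theorem ([Br2, Theorems 2.1, 2.3]).} {\em Let $U$ be a Stein domain, and let each $a_i$ be a polynomial in $x$ or in $e^{\pm2\pi ix/T}$.
\begin{itemize}
\item[(a)] On each compact subset of $U$, the set $\mathcal C_A$ is the zero set of finitely many continuous functions of finitely many moments.
\item[(b)] If $U=\Co^k$, the $a_i$ are weighted homogeneous polynomials in $w$, and $\mathcal U_A=\{0\}$, then $\mathcal C_A$ is the zero set of finitely many moment polynomials.
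\end{itemize}}

A variant of (b) holds on subvarieties whose projective closure misses that of $\mathcal U_A$ [Br2, Theorem 2.4]. The assumption on $\mathcal U_A$ serves to make the moment map proper, and it excludes both classical families. Indeed, $a_1=2x-T$, $a_2=0$ is a universal center of the Abel equation, and $F=-xy$, $G=x^2$ is one for (\ref{e2}). As recorded in [Br2, Remark 2.5(2)], Yomdin conjectured that for polynomial Abel equations (b) holds with no assumption on $\mathcal U_A$.

The later work known to us deals mainly with the vanishing of moments. Its relation to universal centers is studied in [BY], [Br3], and bounds for the number of moments needed are given in [CGM], [Br4]. In [BRY], [BPY] moments describe the center equations at infinity. Vanishing of moments cannot describe all centers, since even polynomial Abel equations have non-universal ones [GGS].

\medskip\noindent
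{\bf 2.3. Main Results.} An {\em exponential polynomial} is a finite sum $\sum p_\lambda(x)e^{\lambda x}$ with $\lambda\in\Co$ and polynomials $p_\lambda$. Its {\em frequencies} are the $\lambda$ with $p_\lambda\ne0$.

\begin{Th}\label{t1}
Suppose that all functions $a_i(w,\cdot)$ in (\ref{e3}) are exponential polynomials with frequencies in a fixed countable set. Then there is a sequence of moment polynomials $p_1,p_2,\dots$ such that
$$
\mathcal C_A=\{w\in U:\ p_j(A(w))=0\ \text{for all }j\}.
$$
On each compact subset of $U$ finitely many of these equations suffice. If $U=\Co^k$ and the $a_i$ are polynomials in $w$, then finitely many suffice on all of $U$. The same statements hold for $\mathcal U_A$, with the moments themselves as the $p_j$.
\end{Th}

This contains the three results of [Br2] quoted above. In particular, it proves Yomdin's conjecture.

\begin{Cor}\label{c1}
Fix $d\ge1$. Among the Abel equations with polynomial coefficients of degree $\le d$, the centers are the common zeros of finitely many moment polynomials. The same is true among the systems (\ref{e2}) of degree $\le d$.
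\end{Cor}

Theorem \ref{t1} follows from a statement about each finite order, whose equations depend only on the spaces containing the coefficients. Let $E=E_1\times\dots\times E_n$, where the $E_i$ are finite-dimensional complex spaces of exponential polynomials. Put $Z_0:=E$ and $Z_j:=\{a\in E: c_1(a)=\dots=c_j(a)=0\}$ for $1\le j\le n$.

\begin{Th}\label{t2}
(1) $Z_n$ is the zero set in $E$ of finitely many moment polynomials.

\noindent (2) There are $d\ge1$ and moment polynomials $p_1,\dots,p_d$ such that
$$c_n^d+p_1c_n^{d-1}+\dots+p_d=0\quad\text{on } Z_{n-1}.$$
\end{Th}

For polynomial coefficients this extends to all iterated integrals.

\begin{Th}\label{t3}
Suppose that the spaces $E_i$ consist of polynomials.

\noindent (1) Every subset of $E$ defined by polynomial equations in iterated integrals is the zero set of finitely many moment polynomials.

\noindent (2) Every iterated integral satisfies on $E$ a monic equation whose coefficients are moment polynomials.
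\end{Th}

\begin{Rem}\label{r1}
{\rm (1) The theorems fail for rational coefficients without poles on $[0,T]$; compare [Br2, Remark 2.5(4)] and [BY]. Let $R(w)=(w-1)^{-1}+(w+1)^{-2}$. The holonomies of $dv=v^2dw+v^3dR$ along simple loops about $1$ and $-1$ are $r-2\pi i\,r^4+\cdots$ and $r-4\pi i\,r^5+\cdots$, and these do not commute. Choose a polynomial $W$ whose restriction to $[0,T]$ is a loop in $\Co\setminus\{\pm1\}$ homotopic to the commutator of the two loops. Then $a=(W',(R\circ W)',0,\dots)$ is not a center. But the loop is homologous to zero, so $a$ has the same moments as the center $0$.

(2) Theorem \ref{t3}(1) fails for trigonometric polynomials, see Remark \ref{r2}.

(3) The proofs give no bound for the number of moments or for the degrees of the equations.}
\end{Rem}

We replace the properness used in [Br2] by a valuative argument. Section 3 shows that the moments determine the generating series of the iterated integrals up to conjugation. Section 4 shows that a degenerating path with bounded moments can be replaced by a bounded path, with the same moments and a conjugate series. The theorems are deduced in section 5. From now on $n$ is fixed and, after rescaling $x$, $T=1$.

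\sect{Separation by Moments.}
{\bf 3.1. Auxiliary Results.} For a field $K\supset\Co$ let $\E_K:=\bigoplus_{\lambda\in\Co}K[x]e^{\lambda x}$. Each finite subset of this ring lies in a subring
\begin{equation}\label{ring}
K[x,e^{\pm\lambda_1x},\dots,e^{\pm\lambda_rx}]
\end{equation}
with $\lambda_1,\dots,\lambda_r$ linearly independent over $\mathbb Q$. The elements $x,e^{\lambda_1x},\dots,e^{\lambda_rx}$ are algebraically independent over $K$. Differentiation, evaluation at complex points and $\int_0^x$ extend $K$-linearly from $\E_\Co$ to $\E_K$.

A {\em path over $K$} is an element $\gamma\in\E_K^n$. Its {\em dimension} $\dim\gamma$ is the transcendence degree of $K(\gamma_1,\dots,\gamma_n)$ over $K$. We call $\gamma$ {\em polynomial} if $\gamma\in K[x]^n$, and {\em periodic} if $\gamma\in K[e^{\pm2\pi ix}]^n$. For a polynomial 1-form $\omega$ on $K^n$ put
$$\mu_\gamma(\omega):=\int_0^1\gamma^*\omega .$$
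The {\em moments of $\gamma$} are the values of $\mu_\gamma$ on the forms $z_1^{\nu_1}\cdots z_n^{\nu_n}dz_j$.

Let $S_\gamma(x)$ be the formal series in noncommuting variables $Y_1,\dots,Y_n$ that solves
\begin{equation}\label{ode}
S'=S\cdot(\gamma_1'Y_1+\dots+\gamma_n'Y_n)
\end{equation}
with $S_\gamma(0)=1$. Its coefficients lie in $\E_K$, and every solution $S$ of (\ref{ode}) equals $S(0)S_\gamma$. The coefficients of the Chen series $S(\gamma):=S_\gamma(1)$ are the iterated integrals of $\gamma'$, see [Ch]. We call $\gamma$ and $\delta$ {\em equivalent} if $\mu_\gamma=\mu_\delta$ and $S(\gamma)=S(\delta)$. {\em Conjugation} always means conjugation by a series with constant term 1.

The return map is recovered by the standard linearization of (\ref{e1}), cf.\ [Br1]. Let $\rho$ be the representation on $K[r]/(r^{n+2})$ sending $Y_i$ to $D_i:=r^{i+1}\frac{d}{dr}$. Let $\gamma=(\widetilde a_1,\dots,\widetilde a_n)$, and let $v(x;r)$ solve (\ref{e1}) with $v(0;r)=r$. By the chain rule the operator $f\mapsto f(v(x;r))$ satisfies the image of (\ref{ode}) under $\rho$, so it equals $\rho(S_\gamma(x))$. Hence
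\begin{equation}\label{rho}
c_1(a)=\dots=c_{n-1}(a)=0,\ \ c_n(a)=c\quad\Longleftrightarrow\quad\rho(S(\gamma))=1+cD_n .
\end{equation}
Since $D_iD_n=D_nD_i=0$ for all $i$, {\em the condition on the right is preserved by conjugation of $S(\gamma)$}, over any $K$.

Let $\widetilde B_\gamma$ be the integral closure of $B_\gamma:=K[\gamma_1,\dots,\gamma_n]$ in its field of fractions. We say that $\gamma$ has {\em type} (P) if $\widetilde B_\gamma=K[x]$, and {\em type} (L$_\lambda$), $\lambda\ne0$, if $\widetilde B_\gamma=K[e^{\pm\lambda x}]$. In both cases $B_\gamma$ contains a nonzero ideal of $\widetilde B_\gamma$, the conductor. Multiplying a nonzero element of it by a nonzero $\gamma_i'$, we get $0\ne g\in\widetilde B_\gamma$ such that
\begin{equation}\label{cond}
\text{each form } gf\,dx,\ f\in\widetilde B_\gamma,\ \text{equals }\gamma^*\omega\text{ for a polynomial form }\omega .
\end{equation}

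The next lemma is the usual application of L\"uroth's theorem to compositions, cf.\ [C].

\begin{Lm}\label{normal}
Let $K$ be algebraically closed and $\dim\gamma\le1$. Then $\gamma$ is equivalent to a path $\eta$ with $\eta(0)=\gamma(0)$ which is constant, of type {\rm(P)} or of type {\rm(L$_\lambda$)}. If $\gamma$ is polynomial, $\eta$ is constant or of type {\rm(P)}. If $\gamma$ is periodic, $\eta$ is constant or of type {\rm(L$_\lambda$)} with $e^\lambda=1$.
\end{Lm}
\pf We may assume $\dim\gamma=1$. A ring (\ref{ring}) containing the $\gamma_i$ is integrally closed, so it contains $\widetilde B_\gamma$. By L\"uroth's theorem in its general form, a subfield of transcendence degree one in a purely transcendental extension of $K$ is rational. Hence
$$\widetilde B_\gamma=K[W,(W-b_1)^{-1},\dots,(W-b_s)^{-1}]$$
for some $W$ and distinct $b_i\in K$. The units of (\ref{ring}) have the form $ce^{\lambda x}$, and two nonconstant units cannot differ by a nonzero constant. So $s\le1$.

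If $s=1$, then $\gamma$ has type (L$_\lambda$). This is impossible for polynomial $\gamma$, and forces $e^\lambda=1$ for periodic $\gamma$.

If $s=0$, then $\gamma=\Gamma(W)$ with $\Gamma$ of type (P). Put $\eta(x):=\Gamma\big(W(0)+(W(1)-W(0))x\big)$. The primitives of the forms $\Gamma^*\omega$ and the coefficients of $S_\Gamma$ are polynomials, so $\eta$ is equivalent to $\gamma$. It has type (P) if $W(0)\ne W(1)$ and is constant otherwise. For periodic $\gamma$ we have $W\in K[e^{\pm2\pi ix}]$, so $W(0)=W(1)$.\eop

\begin{Lm}\label{rot}
Let $\lambda\ne0$, $e^\lambda=1$, $\Gamma\in K[z^{\pm1}]^n$ and $b\in K^*$. Then $\gamma=\Gamma(e^{\lambda x})$ and $\delta=\Gamma(be^{\lambda x})$ have the same moments and conjugate Chen series.
\end{Lm}
\pf Let $\theta$ be the automorphism of $K[x,e^{\pm\lambda x}]$ that fixes $x$ and multiplies $e^{\lambda x}$ by $b$. It commutes with $d/dx$ and with the shift $x\mapsto x+1$. On $K[e^{\pm\lambda x}]$ the integral over $[0,1]$ is the constant term, which $\theta$ preserves. So $\mu_\delta=\mu_\gamma$.

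By periodicity $S_\gamma(x+1)=S(\gamma)S_\gamma(x)$. Put $S_0:=(\theta S_\gamma)(0)$. Applying $\theta$ and setting $x=0$ gives $(\theta S_\gamma)(1)=S(\gamma)S_0$. Also $\theta S_\gamma$ solves (\ref{ode}) for $\delta$, so $\theta S_\gamma=S_0S_\delta$. Thus $S(\delta)=S_0^{-1}S(\gamma)S_0$.\eop

\noindent
{\bf 3.2. Paths over Fields of Hahn Series.} For an integral domain $R$, let $R((t^\Rr))$ be the domain of series $f=\sum_{\sigma\in\Rr}f_\sigma t^\sigma$, $f_\sigma\in R$, with well-ordered support. It is complete for the multiplicative norm $\|f\|:=\exp(-\min\{\sigma:f_\sigma\ne0\})$. We call $f$ {\em bounded} if $\|f\|\le1$, and then $\bar f:=f_0$ is its {\em reduction}. The norm of a vector is the largest norm of its coordinates.

In sections 3.2, 3.3 and 4.1, $k\supset\Co$ is an algebraically closed field and
$$
K:=k((t^\Rr)),\qquad\Hh:=\E_k((t^\Rr))\supset\E_K .
$$
The field $K$ is algebraically closed. We write $|\cdot|$ for its norm and put $\mm:=\{c\in K:|c|<1\}$. Differentiation, integration and evaluation at complex points act on $\Hh$ coefficientwise. They are $K$-linear and do not increase norms. So $\mu_\gamma$ and $S(\gamma)$ are defined for $\gamma\in\Hh^n$. If $\gamma$ is bounded, then its moments and the coefficients of $S(\gamma)$ are bounded and reduce to those of $\bar\gamma$.

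Taylor expansion at $p\in\Co$ defines $f(b)\in K$ and $f(b+s)\in K[[s]]$ for $f\in\Hh$ and $b\in p+\mm$. It also maps $\Hh$ into the field $k((x-p))((t^\Rr))$, on which we take the residue $\Res_p$ coefficientwise.

\begin{Lm}\label{res}
Let $f,h\in\Hh$, with $f$ bounded and $\bar f\neq 0$ vanishing to order $\kappa\ge0$ at $p\in\Co$. Then $f$ has exactly $\kappa$ zeros $b_1,\dots,b_\kappa$ in $p+\mm$, counted with multiplicity, and $\Res_p(h\,df/f)=\sum h(b_i)$.
\end{Lm}
\pf We may take $p=0$. Up to a unit of $k[[x]]$, $f$ is $x^\kappa$ plus a term of norm $<1$. Successive division by $x^\kappa$ therefore converges in $k[[x]]((t^\Rr))$ and gives $x^\kappa=Qf+R$. Here $\|Q-1\|<1$, and $R\in K[x]$ has degree $<\kappa$ and norm $<1$. Thus $f=Q^{-1}\prod(x-b_i)$ with $b_i\in\mm$. The form $h\,dQ/Q$ has no residue. Since $(x-b)^{-1}=\sum_{j\ge0}b^jx^{-j-1}$ for $b\in\mm$, the residue of $h\,dx/(x-b)$ is $h(b)$.\eop

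An {\em end} is a pair $(\gamma,p)$ with $\gamma\in\Hh^n$ and $p\in\{0,1\}$. Two ends $(\gamma,p)$ and $(\delta,p')$ are {\em linked} if
\begin{equation}\label{link}
\gamma(b+u_0(s))=\delta(b'+u_1(s))\quad\text{in }K[[s]]^n
\end{equation}
for some $b\in p+\mm$, $b'\in p'+\mm$ and nonzero $u_0,u_1\in sK[[s]]$.

Let $\mathcal A$ be the group of maps $x\mapsto\alpha x+\beta$ with $\alpha\in\Co^*$ and $\beta\in\Co+\mm$. It acts on $\E_K$ by substitution, where $e^{p+\tau}:=e^p\sum\tau^j/j!$ for $p\in\Co$, $\tau\in\mm$.

We use the theorem of Ax [Ax, Theorem 3] in the following form: {\em if $y_1,\dots,y_m\in sK[[s]]$, $m\ge1$, are linearly independent over $\mathbb Q$, then $K(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m+1$ over $K$.}

\begin{Lm}\label{ax}
Let $\gamma,\delta\in\E_K^n$ and $\dim\gamma\ge2$.
\begin{itemize}
\item[(a)] If (\ref{link}) holds with $b,b'\in\Co+\mm$ and nonzero $u_0,u_1\in sK[[s]]$, then $\gamma=\delta\circ\sigma$ for some $\sigma\in\mathcal A$ with $\sigma(b)=b'$.
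\item[(b)] The group $\Sigma_\gamma:=\{\sigma\in\mathcal A:\gamma\circ\sigma=\gamma\}$ has a common fixed point in $\Co+\mm$. The series $S_\gamma(x)$ and all primitives $\int_0^x\gamma^*\omega$ are invariant under $\Sigma_\gamma$.
\end{itemize}
\end{Lm}
\pf (a) After translations we may assume $b=b'=0$. The series $s^je^{\lambda s}$, $j\ge0$, $\lambda\in K$, are linearly independent over $K$. In particular, substitution of $u_0$ or $u_1$ embeds $\E_K$ into $K[[s]]$.

Choose a ring (\ref{ring}) containing the coordinates of both paths; then $r\ge1$. The fields $L_j:=K(u_j,e^{\lambda_1u_j},\dots,e^{\lambda_ru_j})$, $j=0,1$, have transcendence degree $r+1$. Both contain $K(\gamma(u_0))$, which has transcendence degree at least 2. So $L_0L_1$ has transcendence degree at most $2r$. By Ax's theorem the $2r$ series $\lambda_iu_0,\lambda_iu_1$ are linearly dependent over $\mathbb Q$. Hence $u_1=\alpha u_0$ with $\alpha\in\Co^*$, and $\gamma(x)=\delta(\alpha x)$.

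(b) Suppose that $\gamma(x+\beta)=\gamma(x)$ with $0\ne\beta\in\Co+\mm$. Each nonzero term $p_\lambda(x)e^{\lambda x}$ of $\gamma$ satisfies $e^{\lambda\beta}p_\lambda(x+\beta)=p_\lambda(x)$. Thus $e^{\lambda\beta}=1$ and $p_\lambda$ is constant. As $\exp$ is injective on $\mm$, we get $\lambda\beta\in2\pi i\Z$. So the frequencies generate a cyclic group and $\dim\gamma\le1$, a contradiction.

Hence $\Sigma_\gamma$ contains no nontrivial translation. Commutators in $\mathcal A$ are translations, so $\Sigma_\gamma$ is commutative. Each of its nontrivial elements has a unique fixed point, which lies in $\Co+\mm$, and by commutativity this point is the same for all of them. For $\sigma\in\Sigma_\gamma$ the series $S_\gamma\circ\sigma$ solves (\ref{ode}) and agrees with $S_\gamma$ at the fixed point, so it equals $S_\gamma$. The same reasoning applies to the primitives.\eop

\noindent
{\bf 3.3. Cancellation of Ends.} Let $\gamma^1,\dots,\gamma^N\in\Hh^n$ be bounded, and let $\varepsilon_j=\pm1$. Give the end $(\gamma^j,1)$ the sign $\varepsilon_j$ and the end $(\gamma^j,0)$ the sign $-\varepsilon_j$. Let $q_j$ be the first coordinate of $\gamma^j$.

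\begin{Prop}\label{ends}
Suppose that all $\bar q_j$ are nonconstant and that, for every $P\in\Co[z_1,\dots,z_n]$,
\begin{equation}\label{decay}
\sum_j\varepsilon_j\int_0^1P(\gamma^j)\,q_j^m\,dq_j\longrightarrow0\quad\text{in }K\quad\text{as }m\to\infty .
\end{equation}
Then each end $(\gamma^j,p)$ with $\bar q_j(p)=0$ is linked to an end of the opposite sign.
\end{Prop}

The proof adapts to Hahn series the method of Wermer [W] and Harvey and Lawson [HL], in which Cauchy integrals are continued across a plane curve and rationality is detected by Hankel determinants.

\medskip
\pf Let $J$ be the set of ends $\nu=(\gamma^j,p)$ with $\bar q_j(p)=0$. We assume $J\ne\emptyset$. Let $\kappa_\nu$ be the order of this zero, and put
$$
\Tr_\nu(P):=\sum_{m\ge0}\zeta^m\Res_p\big(P(\gamma^j)\,q_j^{-m-1}dq_j\big)\in K[[\zeta]] .
$$
This series has bounded coefficients. We first prove that for every $P\in\Co[z_1,\dots,z_n]$
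\begin{equation}\label{trace}
\Delta(P):=\sum_{\nu\in J}\frac{\sgn\nu}{\kappa_\nu}\Tr_\nu(P)=0 .
\end{equation}

{\bf (A) Reduction to $k=\Co$.} Suppose $\Delta(P)\ne0$. The coefficients of the $\gamma^j$ form a countable subset of $k$. Let $R\subset k$ be the $\Co$-algebra generated by this subset and by the inverses of the following elements: the first nonzero Taylor coefficients of each $\bar q_j$ at $0$ and at $1$; a nonzero coefficient of each $\bar q_j'$; a nonzero coefficient of some $\zeta^mt^\sigma$ in $\Delta(P)$.

The quotient of $R$ by a maximal ideal is a field of at most countable dimension over $\Co$, hence is $\Co$. Apply the resulting homomorphism $R\to\Co$ to all coefficients. This preserves the hypotheses, the set $J$, the numbers $\kappa_\nu$ and the inequality $\Delta(P)\ne0$. So it is enough to prove (\ref{trace}) for $k=\Co$, which we assume in (B) and (C).

\medskip
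{\bf (B) Cauchy integrals.} Put $h_j:=P(\gamma^j)$ and $\Theta:=\bigcup_j\bar q_j([0,1])\subset\Co$. For $l\ge1$ and $\zeta\in\Co\setminus\Theta$ let
$$
C_l(\zeta):=\frac1{2\pi i}\sum_j\varepsilon_j\int_0^1\frac{h_j^l\,dq_j}{q_j-\zeta},\qquad
\frac1{q_j-\zeta}=\sum_{m\ge0}\frac{(\bar q_j-q_j)^m}{(\bar q_j-\zeta)^{m+1}} .
$$
The coefficient of each $t^\sigma$ in the integrand is a finite sum of terms $f(x)(\bar q_j(x)-\zeta)^{-m-1}dx$ with $f$ entire. Thus $C_l$ is a Hahn series whose coefficients are holomorphic off $\Theta$. Analytic continuation of such series is understood coefficientwise.

Expand $C_l$ at $\zeta=\infty$ and apply (\ref{decay}) to $P^l$. We see that near infinity each coefficient of $C_l$ is a polynomial in $1/\zeta$. So there $C_l$ equals some $R_l\in\Co[1/\zeta]((t^\Rr))$. Note that $0\in\Theta$. The series $G_l:=C_l-R_l$ are defined on $\Co\setminus\Theta$ and vanish on its unbounded component.

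Let $\Omega\subset\Co$ be a domain and let $G=(G_l)_{l\ge1}$ be any sequence in $\Oo(\Omega)((t^\Rr))$. Put
$$
\Phi_G(y):=\exp\sum_{l\ge1}G_l\frac{y^l}{l}=\sum_{i\ge0}s_iy^i ,
$$
and let $\deg G$ be the rank of the matrix $(s_{i+i'+1})_{i,i'\ge0}$ over the field of fractions of $\Oo(\Omega)((t^\Rr))$. By Kronecker's theorem, $\deg G$ is finite exactly when $\Phi_G$ is a rational function of $y$, and it is then the degree of this function. The minors of the matrix are polynomials in the $G_l$. Hence {\em $\deg G$ is unchanged by analytic continuation.}

We claim that for our sequence $\deg G<\infty$ on every component of $\Co\setminus\Theta$. The set $\Theta$ is compact, subanalytic and one-dimensional, so outside a finite set $\Theta_0$ it is a smooth analytic curve. We include in $\Theta_0$ the values of the $\bar q_j$ at $0$, at $1$ and at their critical points in $[0,1]$. Any component can be reached from infinity by crossing $\Theta$ transversally at finitely many points $\zeta_*\notin\Theta_0$.

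Such a point $\zeta_*$ has finitely many preimages in the intervals of integration, and near each of them the corresponding $\bar q_j$ is biholomorphic. By pushing the contours slightly off these preimages, we continue the $C_l$ from either side of $\Theta$ to one small disc about $\zeta_*$. The two continuations differ by a sum, with signs independent of $l$, of the residues of $h_j^l\,dq_j/(q_j-\zeta)$ at the nearby simple zeros of $\bar q_j-\zeta$. By Lemma \ref{res}, applied for each $\zeta$, such a residue equals $\eta(\zeta)^l$, where $\eta$ is the residue for $l=1$. So a crossing multiplies $\Phi_G$ by finitely many factors $(1-\eta y)^{\pm1}$. Since $\Phi_G=1$ near infinity, the claim follows.

\medskip
{\bf (C) Continuation around $\zeta=0$.} Let $d$ be a common multiple of the orders of all zeros of the $\bar q_j$ in $[0,1]$, and put $\zeta=u^d$. Surround these zeros by discs of a small radius $\epsilon$. The parts of the integrals outside the discs are holomorphic near $\zeta=0$.

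Let $p\in[0,1]$ be a zero of $\bar q_j$ of order $\kappa$. For small $u\ne0$, the function $\bar q_j-u^d$ has $\kappa$ simple zeros $x_i(u)$ in the disc about $p$. Each $x_i(u)-p$ is holomorphic and vanishes to order $d/\kappa$ at $u=0$. Fix $l$ and $\sigma$. On the disc, the coefficient of $t^\sigma$ in $h_j^lq_j'/(q_j-\zeta)$ can be written as
$$
\sum_{i=1}^\kappa\frac{r_i(u)}{x-x_i(u)}+\frac{\partial H}{\partial x}(x,u),
$$
where $H$ is meromorphic in $x$ with poles only at the $x_i(u)$, and $r_i,H$ are single-valued for small $u\ne0$.

Up to single-valued functions of $u$, the integral of this expression over $[p-\epsilon,p]$ is $\sum_ir_i(u)\log(p-x_i(u))$, and its integral over $[p,p+\epsilon]$ is the negative of this sum. One turn of $u$ about $0$ therefore changes these integrals by $\pm2\pi i(d/\kappa)\sum_ir_i$. For $0<p<1$ the two changes cancel. For an end $\nu$ only one of them occurs. In that case, writing $\sum_ir_i$ as an integral over $|x-p|=\epsilon$ and expanding in $\zeta$ shows that it is the coefficient of $t^\sigma$ in $\Tr_\nu(P^l)$.

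All the discs used here are independent of $l$ and $\sigma$. Take the germ of $G$ at a point outside $\Theta$ close to $0$. We have shown that $d$ turns of $\zeta$ about $0$ replace $G_l$ by $G_l+d\,\Delta(P^l)$, where the coefficients of $\Delta(P^l)$ are holomorphic in a disc about $0$. So $md$ turns replace $\Phi_G$ by $\Phi_G\Psi^m$, where $\Psi:=\exp\sum_l d\,\Delta(P^l)y^l/l$. By (B), all these functions are rational of degree $\deg G$. Hence $\Psi$ is rational and $m\deg\Psi\le2\deg G$ for all $m$. Thus $\Psi=1$, which proves (\ref{trace}).

\medskip
{\bf (D) Conclusion.} Let $k$ be arbitrary again. For $\zeta\in\mm$ and $\nu=(\gamma^j,p)\in J$, Lemma \ref{res} gives
$$
\Tr_\nu(P)(\zeta)=\Res_p\frac{P(\gamma^j)\,dq_j}{q_j-\zeta}=\sum_{b\in p+\mm,\ q_j(b)=\zeta}P(\gamma^j(b)) .
$$
By the same lemma $q_j'$ has finitely many zeros in $p+\mm$. So we can choose $\zeta_0\in\mm$ for which all these roots $b$ are simple, for all $\nu\in J$. For small $s\in K$ the roots of $q_j=\zeta_0+s$ are then $b+u_{\nu,b}(s)$, with nonzero convergent series $u_{\nu,b}\in sK[[s]]$. Now (\ref{trace}) yields
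$$
\sum_{\nu\in J}\sum_b\frac{\sgn\nu}{\kappa_\nu}\,P\big(\gamma^j(b+u_{\nu,b})\big)=0\quad\text{in }K[[s]]
$$
for all $P$. Distinct ring homomorphisms $\Co[z_1,\dots,z_n]\to K((s))$ are linearly independent by Dedekind's lemma. So each point $\gamma^j(b+u_{\nu,b})$ occurs in this sum with both signs, as required.\eop

\noindent
{\bf 3.4. The Separation Theorem.}

\begin{Th}\label{sep}
Let $\gamma,\delta$ be paths over $\Co$ with $\mu_\gamma=\mu_\delta$. Then $S(\gamma)$ and $S(\delta)$ are conjugate. If both paths are polynomial, then $S(\gamma)=S(\delta)$.
\end{Th}
\pf We use sections 3.2 and 3.3 with $k=\Co$. By Lemma \ref{ax}(b), a path of dimension $\ge2$ that is invariant under a complex affine map sending $0$ to $1$ is equivalent to a constant path. We replace any such path by a constant one. We replace any path of dimension $\le1$ as in Lemma \ref{normal}.

\medskip
{\bf (A) One of the paths, say $\gamma$, has dimension $\ge2$.} The two ends of $\gamma$ are not linked. Otherwise Lemma \ref{ax}(a), followed by reduction, would give a complex affine map preserving $\gamma$ and sending $0$ to $1$.

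Fix $p\in\{0,1\}$. Choose affine coordinates on $\Co^n$ so that the first one vanishes at $\gamma(p)$ and is nonconstant on each nonconstant path among $\gamma,\delta$. Apply Proposition \ref{ends} to $\gamma$ and $\delta$ with signs $1$ and $-1$, omitting $\delta$ if it is constant. The sums (\ref{decay}) are zero. It follows that $\delta$ is nonconstant and that $(\gamma,p)$ is linked to $(\delta,p)$.

By Lemma \ref{ax}(a) and reduction, $\gamma=\delta\circ\sigma_p$ for a complex affine map $\sigma_p$ fixing $p$. So $\dim\delta\ge2$, and $\sigma_0\sigma_1^{-1}\in\Sigma_\delta$ sends $1$ to $\sigma_0(1)$. By Lemma \ref{ax}(b),
$$S(\gamma)=S_\delta(\sigma_0(1))=S_\delta(1)=S(\delta).$$

{\bf (B) Both paths have dimension $\le1$.} We may assume that $\gamma$ is nonconstant. Let $C$ be the Zariski closure of $\gamma(\Co)$. Its normalization $\widetilde C$ is $\Co$ or $\Co^*$, with a coordinate $w$ in which the lift of $\gamma$ is $\hat\gamma(x)=x$ or $\hat\gamma(x)=e^{\lambda x}$, respectively.

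If the closure of $\delta(\Co)$ is also $C$, then by uniqueness of normalization $\delta$ lifts to $\hat\delta(x)=\alpha x+\beta$ or $\hat\delta(x)=be^{\lambda'x}$, respectively. Otherwise some polynomial $Q$ vanishes on $\delta$ but not on $\gamma$, and $\mu_\gamma(Q\omega)=0$ for all $\omega$. In that case let $\hat\delta$ be a constant path, so that $\alpha=0$ or $\lambda'=0$. In either case (\ref{cond}) provides a nonzero $g\in\Co[w]$ with
\begin{equation}\label{lift}
\int_{\hat\gamma}gf\,dw=\int_{\hat\delta}gf\,dw\quad\text{for all regular functions $f$ on }\widetilde C .
\end{equation}
By Hermite interpolation, a polynomial whose derivative is divisible by $g$ can take arbitrary values on a given finite set. So (\ref{lift}) gives the equality of divisors
\begin{equation}\label{div}
[\hat\gamma(1)]-[\hat\gamma(0)]=[\hat\delta(1)]-[\hat\delta(0)] .
\end{equation}

If $\widetilde C=\Co$, this means $\hat\delta(x)=x$. In particular $\hat\delta$ is nonconstant, so it is the lift of $\delta$, and $\delta=\gamma$. This covers polynomial paths.

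If $\widetilde C=\Co^*$, then by (\ref{div}) exact forms have equal integrals over $\hat\gamma$ and $\hat\delta$. Some form $gw^jdw$, $j\in\Z$, has a nonzero residue at $0$, so by (\ref{lift}) the integrals of $dw/w$ are equal too. Thus $\lambda'=\lambda\ne0$, and again $\hat\delta$ is the lift of $\delta$. By (\ref{div}), either $b=1$ and $\delta=\gamma$, or $e^\lambda=1$ and Lemma \ref{rot} applies.\eop

\begin{Rem}\label{r2}
{\rm Conjugation cannot be omitted. On $[0,2\pi]$ let $a=(\cos x,2\cos2x)$ and $b(x)=a(x+\pi)$. Since $\widetilde a(\pi)=0$, the moments of $a$ and $b$ agree. Also $S(\widetilde b)=S_0^{-1}S(\widetilde a)S_0$, where $S_0=1-\frac43[Y_1,Y_2]+\cdots$ is the Chen series of $\widetilde a$ on $[0,\pi]$. The series $S(\widetilde a)-1$ starts in degree 3, and $I_{1,1,2}(a)=-\pi/2$. Hence
$$I_{1,1,2,1,2}(b)-I_{1,1,2,1,2}(a)=2\pi/3 .$$
So for closed trigonometric paths the separation statements [Br2, Theorem 3.5, Proposition 4.1] hold only up to conjugation. We do not use them.}
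\end{Rem}

\sect{Paths with Bounded Moments.}
We call a path $\gamma$ {\em admissible} if $\gamma(0)=0$ or $\gamma$ is periodic. The second alternative is needed because Lemma \ref{rot} moves the initial point.

\medskip\noindent
{\bf 4.1. Fields of Hahn Series.}

\begin{Lm}\label{unb}
If $\xi\in\Hh^n$ has bounded moments, $\xi(0)=0$ and $\|\xi\|>1$, then the two ends of $\xi$ are linked.
\end{Lm}
\pf Take $c\in K$ with $|c|=\|\xi\|$, and number the coordinates so that $q:=\xi_1/c$ has norm 1. Then $\bar q\ne0$ and $\bar q(0)=0$, so $\bar q$ is nonconstant. For a complex polynomial $P$ we have $\big|\int_0^1P(\xi/c)q^mdq\big|\le|c|^{-m-1}$. Now apply Proposition \ref{ends} to the single path $\xi/c$.\eop

\begin{Prop}\label{one}
Let $\gamma\in\E_K^n$ be admissible and have bounded moments. Then there is a bounded $\xi\in\Hh^n$ such that $\bar\xi$ is admissible, $\mu_\xi=\mu_\gamma$, and $S(\xi)$ is conjugate to $S(\gamma)$. If $\gamma$ is polynomial, then $\xi$ can be chosen polynomial, with $S(\xi)=S(\gamma)$.
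\end{Prop}
\pf If $\gamma$ is equivalent to a constant path, take $\xi=0$. By Lemma \ref{normal}, three cases remain, and polynomial paths fall under the first.

\medskip
{\bf (A) $\gamma(0)=0$, and $\gamma$ has type (P), or type (L$_\lambda$) with $e^\lambda\ne1$.} Suppose that $\gamma(b+u_0)=\gamma(b'+u_1)$ with $b\in\mm$ and $b'\in1+\mm$, as in (\ref{link}). The two substitutions are embeddings $\E_K\to K[[s]]$. They agree on $B_\gamma$, hence on $\widetilde B_\gamma$. Setting $s=0$ gives $b=b'$ or $e^{\lambda b}=e^{\lambda b'}$, and reduction gives $0=1$ or $1=e^\lambda$, respectively. So the ends of $\gamma$ are not linked. By Lemma \ref{unb}, $\gamma$ is bounded, and we take $\xi=\gamma$.

\medskip
{\bf (B) $\gamma$ has type (L$_\lambda$) with $e^\lambda=1$.} Write $\gamma=\sum_j\Gamma_jz^j$ with $z=e^{\lambda x}$ and $\Gamma_j\in K^n$. Both positive and negative exponents occur, because $\widetilde B_\gamma=K[z^{\pm1}]$. So the function $\max_j\|\Gamma_j\|\,r^j$ of $r>0$ attains its minimum. By Lemma \ref{rot} we may assume that it does so at $r=1$. We show that $\gamma$ is then bounded, so that $\xi=\gamma$ will do.

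Suppose $\|\gamma\|=|c|>1$. By minimality, the exponents $j$ with $\|\Gamma_j\|=|c|$ are neither all positive nor all negative. For a generic complex linear form $\ell$, they are exactly the exponents occurring in the reduction $\bar q\in k[z^{\pm1}]$ of $q:=\ell(\gamma)/c$.

Take $g$ as in (\ref{cond}), with $\|g\|=1$, and write $gz^jdx=\gamma^*\omega_j$ for $j\in\Z$. Let $\langle f\rangle$ denote the constant term of a Laurent polynomial $f$. For fixed $j$ the values $\mu_\gamma(\ell^m\omega_j)$ are bounded in norm independently of $m$. So
$$\langle q^mgz^j\rangle=c^{-m}\mu_\gamma(\ell^m\omega_j)\to0\qquad(m\to\infty),$$
and therefore
\begin{equation}\label{ct}
\langle\bar q^{\,m}\bar gz^j\rangle=0\quad\text{for }m\ge m(j).
\end{equation}

If $\bar q$ has exponents of both signs, then finitely many $z^j$ generate $k[z^{\pm1}]$ as a module over $k[\bar q]$. For large $m$, (\ref{ct}) then gives $\langle\bar q^{\,m}\bar gf\rangle=0$ for all $f\in k[z^{\pm1}]$. This is impossible, since $\bar q^{\,m}\bar g\ne0$. Otherwise $0$ is the smallest or the largest exponent of $\bar q$. Choose $j$ so that $0$ is, respectively, the smallest or the largest exponent of $\bar gz^j$. Then $\langle\bar q^{\,m}\bar gz^j\rangle=\langle\bar q\rangle^m\langle\bar gz^j\rangle\ne0$, again contradicting (\ref{ct}).

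\medskip
{\bf (C) $\gamma(0)=0$ and $\dim\gamma\ge2$.} If $\gamma$ is bounded, take $\xi=\gamma$. Otherwise Lemmas \ref{unb} and \ref{ax}(a) give $\sigma\in\Sigma_\gamma$ of the form $\sigma(x)=\alpha x+\beta$ with $\beta\in1+\mm$. Let $x_0$ be the fixed point of $\Sigma_\gamma$. From $\bar x_0=\alpha\bar x_0+1$ and $\alpha\ne0$ we get $\bar x_0\ne1$. Put
$$
\xi(x):=\gamma\big(\beta+(1-\beta)x\big)=\sum_{j\ge0}\frac{\gamma^{(j)}(1)}{j!}(1-\beta)^j(x-1)^j .
$$
The series converges in $\Hh^n$, and $\xi(0)=\gamma(\sigma(0))=0$. By Lemma \ref{ax}(b), $S_\gamma(\beta)=1$ and each primitive $\int_0^x\gamma^*\omega$ vanishes at $\beta$. Hence $S(\xi)=S_\gamma(\beta)^{-1}S_\gamma(1)=S(\gamma)$ and $\mu_\xi=\mu_\gamma$.

Suppose that $\xi$ is not bounded. Then $\beta\ne1$, and the ends of $\xi$ are linked by Lemma \ref{unb}. In terms of $\gamma$, this is a relation (\ref{link}) with $\delta=\gamma$ and with distinct $b,b'\in1+\mm$. By Lemma \ref{ax}(a), some $\sigma'\in\Sigma_\gamma$ sends $b$ to $b'$. It fixes $x_0$, so $b'-x_0=\alpha'(b-x_0)$ with $\alpha'\in\Co^*$. Reduction gives $1-\bar x_0=\alpha'(1-\bar x_0)$. Thus $\alpha'=1$ and $b=b'$, a contradiction.\eop

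\noindent
{\bf 4.2. Arbitrary Valuations.} We make no finite generation assumption on the algebra of moment polynomials, so we must allow valuations of any rank.

\begin{Th}\label{val}
Let $L$ be an algebraically closed field of finite transcendence degree over $\Co$. Let $V\supset\Co$ be a valuation ring of $L$ with residue map $\pi:V\to k_V$. Let $\gamma$ be an admissible path over $L$ whose moments lie in $V$. Then there is a path $\delta$ over $k_V$ whose moments are the images under $\pi$ of those of $\gamma$, and which has the following properties.
\begin{itemize}
\item[(a)] If $\rho(S(\gamma))=1+cD_n$, then $c\in V$ and $\rho(S(\delta))=1+\pi(c)D_n$.
\item[(b)] If $\gamma$ is polynomial, then $S(\gamma)$ has coefficients in $V$ and $S(\delta)=\pi(S(\gamma))$.
\end{itemize}
\end{Th}
\pf We use induction on the transcendence degree. If $V=L$, take $\delta=\gamma$. Otherwise $V$ has finite positive rank, so it is contained in a valuation ring $V_1$ of rank one. The residue field $k$ of $V_1$ is algebraically closed and has smaller transcendence degree than $L$. The ring $V$ is the preimage in $V_1$ of a valuation ring $V'\supset\Co$ of $k$ with residue field $k_V$.

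There is an embedding $L\subset K=k((t^\Rr))$ over $\Co$ under which $V_1$ is the set of bounded elements of $L$ and reduction is its residue map. Indeed, since $L$ is algebraically closed, $\Co$ extends to a field of representatives of $k$ in $V_1$, and the value group $\Lambda\subset\Rr$ has a section in $L^*$. So $L$ is an immediate extension of $k(t^\Lambda)$. In residue characteristic zero the maximal immediate extension is unique, by Kaplansky's theorem [K], and here it is $k((t^\Lambda))$.

Let $\xi$ be given by Proposition \ref{one}. The path $\bar\xi$ over $k$ is admissible. Its moments are the reductions of those of $\gamma$, so they lie in $V'$. Let $\delta$ be the path given by the induction hypothesis for $\bar\xi$ and $V'$. It has the required moments.

If $\rho(S(\gamma))=1+cD_n$, then also $\rho(S(\xi))=1+cD_n$. As $\xi$ is bounded, $c\in V_1$ and $\rho(S(\bar\xi))=1+\bar cD_n$. By induction $\bar c\in V'$, so $c\in V$, and (a) follows. If $\gamma$ is polynomial, then $S(\gamma)=S(\xi)$ has coefficients in $V_1$ and reduces to $S(\bar\xi)$, with $\bar\xi$ polynomial. So (b) follows by induction in the same way.\eop

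\sect{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}.}
{\bf 5.1. Proofs of Theorems \ref{t2} and \ref{t3}.} Iterated integrals are polynomial functions on $E$. Let $M\subset\Co[E]$ be the algebra of moment polynomials in $a_1,\dots,a_n$.

For an irreducible subvariety $Z'\subset E$, let $M'\subset\Co[Z']$ be the image of $M$, and let $L$ be an algebraic closure of $\Co(Z')$. The coefficients of $(\widetilde a_1,\dots,\widetilde a_n)$ are linear functions of $a$. Restricting them to $Z'$, we obtain a path $\gamma$ over $L$ with $\gamma(0)=0$. Its moments and the coefficients of $S(\gamma)$ are the restrictions to $Z'$ of the moments and of the iterated integrals. In particular, the moments of $\gamma$ generate $M'$.

\medskip
{\em Parts (1).} Let $Z$ be $Z_n$, or a set as in Theorem \ref{t3}(1). Suppose that $b\in E$ is a zero of every element of $M$ that vanishes on $Z$. We claim that $b\in Z$.

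The kernel of evaluation at $b$ is a prime ideal of $M$. It contains the intersection of the finitely many ideals $\{p\in M:p|_{Z'}=0\}$, where $Z'$ runs over the irreducible components of $Z$. So it contains one of them. For this component, evaluation at $b$ defines a homomorphism of $\Co$-algebras $M'\to\Co$.

A homomorphism from a subring of a field $L$ into an algebraically closed field extends to a valuation ring $V$ of $L$, with kernel the maximal ideal of $V$ [AM, 5.19, 5.21]. Thus we obtain $V\supset M'$ with $k_V=\Co$ and $\pi(p|_{Z'})=p(b)$ for all $p\in M$. Theorem \ref{val} now gives a complex path $\delta$ with $\mu_\delta=\mu_{\widetilde b}$.

If $Z=Z_n$, then $\rho(S(\gamma))=1$ by (\ref{rho}), and $\rho(S(\delta))=1$ by Theorem \ref{val}(a). By Theorem \ref{sep}, $S(\widetilde b)$ is conjugate to $S(\delta)$. So $\rho(S(\widetilde b))=1$, that is, $b\in Z_n$.

In the setting of Theorem \ref{t3}, the path $\gamma$ is polynomial, and so is the path $\delta$ constructed in the proof of Theorem \ref{val}. Theorems \ref{sep} and \ref{val}(b) give $S(\widetilde b)=S(\delta)=\pi(S(\gamma))$. The equations of $Z$ hold for the coefficients of $S(\gamma)$, hence for those of $S(\widetilde b)$. Again $b\in Z$.

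This proves the claim. So $Z$ is the zero set of a subset of $M$, and by the Hilbert basis theorem in $\Co[E]$ a finite part of this subset suffices.

\medskip
{\em Parts (2).} Let $Z'$ be an irreducible component of $Z_{n-1}$. By (\ref{rho}), $\rho(S(\gamma))=1+cD_n$ with $c=c_n|_{Z'}$. By Theorem \ref{val}(a), $c$ lies in every valuation ring of $L$ containing $M'$. The intersection of these rings is the integral closure of $M'$ in $L$ [AM, 5.22]. So $c_n$ satisfies on $Z'$ a monic equation with coefficients in $M$. The product of these equations over all components proves Theorem \ref{t2}(2). The same argument with $Z'=E$ and Theorem \ref{val}(b) proves Theorem \ref{t3}(2).\eop

\noindent
{\bf 5.2. Proof of Theorem \ref{t1} and Corollary \ref{c1}.} The space of exponential polynomials with frequencies in the given countable set is a union of finite-dimensional spaces $F_1\subset F_2\subset\cdots$. For fixed $i$, the closed sets $\{w:a_i(w,\cdot)\in F_d\}$ cover $U$. By Baire's theorem one of them has an interior point. For this $d$ the holomorphic map $U\to L^\infty[0,T]/F_d$ induced by $a_i$ vanishes identically. So all $a_i(w,\cdot)$, $w\in U$, lie in one finite-dimensional space $E_i$.

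Apply Theorem \ref{t2}(1) to $E_1\times\dots\times E_n$ for every $n$, and arrange the resulting moment polynomials in a sequence $p_1,p_2,\dots$. The common zeros of the holomorphic functions $p_j\circ A$ are the points at which all $c_n\circ A$ vanish, that is, the points of $\mathcal C_A$.

Next, all moments vanish at a universal center. Conversely, if all moments vanish at $A(w)$, then Theorem \ref{sep} with $\delta=0$, applied for every $n$, shows that all iterated integrals vanish at $A(w)$. So $\mathcal U_A$ is the common zero set of the moments.

The zero set of any family of holomorphic functions is locally defined by finitely many members of the family. Hence finitely many equations suffice on a compact set. If the $a_i$ are polynomials in $w\in\Co^k$, then so are all our equations, and finitely many suffice on $\Co^k$ by the Hilbert basis theorem. Both families of Corollary \ref{c1} are of this kind.\eop

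\end{document}
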